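\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}^N}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title[Optimal constant for lower critical Choquard equations]
{The optimal constant for ground states of lower critical Choquard equations with a local perturbation}
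\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Schaftingen and Xia proved that the Choquard equation
\[
-\Delta u+u=\big(I_\alpha*|u|^{\frac{\alpha}{N}+1}\big)|u|^{\frac{\alpha}{N}-1}u+F'(u)\qquad\text{in }\mathbb{R}^N
\]
has a ground state when $F$ is subcritical, satisfies the Ambrosetti--Rabinowitz condition and $\liminf_{t\to0}F(t)/|t|^{2+4/N}\ge\Lambda_0$ for a large enough constant $\Lambda_0$. For all $N\ge1$ and $\alpha\in(0,N)$ we show that this statement is true if and only if
\[
\Lambda_0>\frac{N^3}{8(N+2)}\bigg(\frac{\Gamma(\frac{N-\alpha}{2})}{\Gamma(\frac{N+\alpha}{2})}\bigg)^{2/\alpha}.
\]
Above this value, a one-sided or averaged condition at the origin and the Berestycki--Lions growth conditions are enough. At this value and below it, there are perturbations for which the equation has no nontrivial solution of any sign or energy. This follows from a sharp lower bound on the Dirichlet integral of arbitrary solutions. We also give an explicit second order existence criterion in the borderline case.
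\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the \emph{lower critical Choquard equation}
\begin{equation*}
\tag{$\mathcal{C}_*$}\label{eqC}
\left\{
\begin{aligned}
&-\Delta u+u=\big(I_\alpha*|u|^{\frac{\alpha}{N}+1}\big)|u|^{\frac{\alpha}{N}-1}u+f(u)\qquad\text{in }\R,\\
&u\in H^1(\R).
\end{aligned}\right.
\end{equation*}
Here $N\ge1$, $\alpha\in(0,N)$, the perturbation $f:\mathbb R\to\mathbb R$ is continuous, and
\[
I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}{2})}{2^\alpha\pi^{\frac N2}\Gamma(\frac\alpha2)\,|x|^{N-\alpha}}
\]
is the \emph{Riesz potential}. We write $F(t)=\int_0^tf$, and we fix once and for all the exponents
\[
p=1+\frac{\alpha}{N},\qquad \nu=2+\frac{4\alpha}{N(2+\alpha)},\qquad q=2+\frac4N,
\]
so that $1<p<2<\nu<q$. A \emph{ground state} is a nontrivial solution at which the energy \eqref{eqJ} is minimal among all nontrivial solutions.

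Equations of Choquard type come from models of polarons and of self-gravitating quantum matter. Their variational theory goes back to E. H. Lieb \cite{Lieb77} and is surveyed in \cite{MVSGuide}. The exponent $p$ is the smallest one for which the Hardy--Littlewood--Sobolev inequality controls the nonlocal term on $H^1(\R)$. At this exponent compactness can be lost by spreading to infinity, and for $f=0$ the only solution is $u=0$ \cite{MVSJFA,MVSCCM}.

J. Van Schaftingen and J. Xia \cite[Theorem 1.1]{VSX} showed that a local perturbation can restore existence. They found $\Lambda_0=\Lambda_0(N,\alpha)>0$ such that \eqref{eqC} has a ground state whenever
\begin{itemize}
\item[$(f_1)$] $f(t)=o(t)$ as $t\to0$,
\item[$(f_2)$] $|f(t)|\le C(|t|+|t|^{r-1})$ for some $C>0$ and $r>2$ with $\frac1r>\frac12-\frac1N$,
\item[$(f_3)$] $0<\mu F(t)\le f(t)t$ for some $\mu>2$ and all $t\ne0$,
\item[$(f_4)$] $\liminf_{t\to0}F(t)/|t|^{q}\ge\Lambda_0$.
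\end{itemize}
X. Wang and F. Liao \cite{WangLiao} obtained a result of this kind without the Ambrosetti--Rabinowitz condition $(f_3)$. Further existence results are in \cite{LiMa,TWC}. S. Ma and V. Moroz \cite{MaMoroz1,MaMoroz2} described the asymptotic profiles of ground states as the frequency varies, and found threshold frequencies for their existence. S. Ma and Y. Wang \cite{MaWang}, who also review these works, treat perturbations placed inside the convolution.

The question addressed here is for which constants $\Lambda_0$ the theorem of \cite{VSX} is true. To our knowledge it has not been answered before. It cannot be decided by estimating minimax levels, since a ground state might change sign and might lie far above the level at which compactness is lost. To state the answer, we set
\begin{equation}\label{eqU}
U(x)=\Big(\frac{\kappa}{1+|x|^2}\Big)^{\frac N2},\qquad
\kappa=2\bigg(\frac{\Gamma(\frac{N+\alpha}{2})}{\Gamma(\frac{N-\alpha}{2})}\bigg)^{\frac1\alpha},\qquad
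\Lambda_*=\frac{N^3}{2(N+2)\kappa^2},
\end{equation}
and we introduce the conditions
\begin{itemize}
\item[$(f_2')$] as $|t|\to\infty$, $f(t)=o(|t|^{\frac{N+2}{N-2}})$ if $N\ge3$, and $f(t)=o(e^{\beta t^2})$ for every $\beta>0$ if $N=2$; nothing is required if $N=1$,
\item[$(f_4')$] $\displaystyle\limsup_{a\to0}\frac{\int_{\R}F(aU)}{\int_{\R}|aU|^q}>\Lambda_*$.
\end{itemize}
The first is the growth condition of \cite{BL,BGK} and is weaker than $(f_2)$. The second holds as soon as $\liminf_{t\to0^+}F(t)/t^q>\Lambda_*$, because $U$ is positive and bounded.

\begin{theorem}\label{thmMain}
Let $N\ge1$ and $\alpha\in(0,N)$.
\begin{itemize}
\item[(i)] If $f\in C(\mathbb R,\mathbb R)$ satisfies $(f_1)$, $(f_2')$ and $(f_4')$, then \eqref{eqC} has a ground state.
\item[(ii)] For every $\Lambda\in(0,\Lambda_*]$ there is an odd function $f\in C(\mathbb R,\mathbb R)$ that satisfies $(f_1)$, $(f_2)$, $(f_3)$ and $\lim_{t\to0}F(t)/|t|^q=\Lambda$, and for which $u=0$ is the only solution of \eqref{eqC}. Moreover $f(t)/t$ is increasing on $(0,+\infty)$, and if $\Lambda<\Lambda_*$, then $F(t)=\Lambda|t|^q$ near $0$.
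\end{itemize}
In particular, $(f_1)$--$(f_4)$ imply the existence of a ground state if and only if $\Lambda_0>\Lambda_*$.
\end{theorem}

For the Newtonian potential, $\alpha=2$ and $N\ge3$, the constant is $\Lambda_*=\frac{N^2}{2(N^2-4)}$.

The test functions used in \cite{VSX} already work for every $\Lambda_0>\Lambda_*$, although the value is not computed there. Assertion (i) is obtained by adapting known tools: the scaling device of L. Jeanjean \cite{Jeanjean}, brought to Choquard equations in \cite{MVSTAMS}, and a Coulomb--Sobolev inequality from \cite{MMVS}, which lets us treat all dimensions together. The main point is (ii). It is a consequence of the following inequality and Liouville theorem.

\begin{theorem}\label{thmLiouville}
Let $N\ge1$ and $\alpha\in(0,N)$. There exist $c>0$ and a continuous function $W:[0,+\infty)\to[0,+\infty)$, both depending only on $N$ and $\alpha$, with
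\begin{equation}\label{eqW}
\lim_{t\to0^+}\frac{W(t)}{t^q}=2\Lambda_*\qquad\text{and}\qquad W(t)\ge c\min\{t^q,t^\nu\}\quad\text{for all }t\ge0,
\end{equation}
such that the following holds. If $u\in H^1(\R)$ is a weak solution of
\begin{equation}\label{eqClass}
-\Delta u+u=(I_\alpha*|u|^p)|u|^{p-2}u+g\qquad\text{in }\R
\end{equation}
for some measurable function $g$ with $|g|\le|u|^{\nu-1}$, then
\begin{equation}\label{eqUniversal}
\int_{\R}W(|u|)\le\int_{\R}|\nabla u|^2.
\end{equation}
Consequently, \eqref{eqC} has no nontrivial solution if, for all $t\ne0$,
\begin{equation}\label{eqLiouville}
|f(t)|\le|t|^{\nu-1}\qquad\text{and}\qquad \frac N2\big(f(t)t-2F(t)\big)<W(|t|).
\end{equation}
\end{theorem}

One may compare \eqref{eqUniversal} with the Gagliardo--Nirenberg inequality $\|u\|_{L^q}^q\le C\|u\|_{L^2}^{4/N}\|\nabla u\|_{L^2}^2$. The latter is of no use here, because we have no bound on the $L^2$ norm of solutions. They could consist of arbitrarily many bubbles of both signs and of very different sizes. Our idea is to rescale $u$ around each point $x$ at the length $|u(x)|^{-2/N}$. If $u(x)$ is small, then either a maximal function of the gradient is much larger than $|u(x)|^{q/2}$, or the rescaled function is locally close to a copy of $\pm U$. Points of the first kind contribute little, and a covering argument applied to the others gives the sharp constant. Splitting the space according to a maximal function of the gradient is familiar from Lipschitz truncation \cite{AcerbiFusco}, and the identification of the limit relies on the classification theorem of W. Chen, C. Li and B. Ou \cite{CLO} and Y. Y. Li \cite{YYLi}. To reach the endpoint $\Lambda=\Lambda_*$, we localize the whole argument in the range of $|u|$.

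Our last result concerns the borderline case, where the next term in the expansion of $F$ may force existence. Let
\[
\Lambda_{**}=\frac{N^4\big((N+2)(N-\alpha)-4\big)}{\alpha(N-\alpha)(N+4)(N+6)\kappa^4}.
\]

\begin{theorem}\label{thmBorder}
Let $N\ge1$ and $\alpha\in(0,N)$. If $f\in C(\mathbb R,\mathbb R)$ satisfies $(f_1)$, $(f_2')$ and
\[
\liminf_{t\to0^+}\frac{F(t)-\Lambda_*t^{q}}{t^{2+\frac8N}}>\Lambda_{**},
\]
then \eqref{eqC} has a ground state. If $\alpha>N-\frac{4}{N+2}$, there is $\delta>0$ such that \eqref{eqC} with $F(t)=\Lambda|t|^q$ has a ground state for every $\Lambda>\Lambda_*-\delta$.
\end{theorem}

Thus the exact power, which is the obvious candidate for Theorem~\ref{thmMain}~(ii), does not work in general, and in particular not for $N=1$.

Section~\ref{secPrelim} collects the tools and the estimate of the mountain pass level. Theorem~\ref{thmMain} is proved in Section~\ref{secMain}, with Theorem~\ref{thmLiouville} taken for granted in part (ii). The latter theorem is established independently in Section~\ref{secMaximal}, and Section~\ref{secBorder} contains the proof of Theorem~\ref{thmBorder}.

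\section{Preliminaries and energy estimates}\label{secPrelim}

We write $\|u\|^2=\int_{\R}|\nabla u|^2+|u|^2$ and
\[
\cD(u)=\int_{\R}(I_\alpha*|u|^p)|u|^p,\qquad \cN(u)=(I_\alpha*|u|^p)|u|^{p-2}u,
\]
where $|u|^{p-2}u=0$ at the zeros of $u$. The solutions of \eqref{eqC} are the critical points in $H^1(\R)$ of
\begin{equation}\label{eqJ}
\cJ(u)=\frac12\|u\|^2-\frac1{2p}\cD(u)-\int_{\R}F(u).
\end{equation}

By the Hardy--Littlewood--Sobolev inequality, convolution with $I_\alpha$ maps $L^m(\R)$ continuously into $L^{\frac{Nm}{N-\alpha m}}(\R)$ for $1<m<\frac N\alpha$. In particular $\cN$ maps $L^2(\R)$ into itself. The constant $\kappa$ in \eqref{eqU} is the one for which $I_\alpha*U^p=U^{2-p}$, that is, $\cN(U)=U$. We set
\[
M=\int_{\R}U^2=\cD(U),\qquad c_*=\frac{\alpha}{2(N+\alpha)}M,
\]
and we call \emph{bubble} any function $\lambda^{N/2}U(\lambda(\cdot-z))$ with $\lambda>0$ and $z\in\R$. We shall use three known results.

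\begin{proposition}\label{propKnown}
Let $N\ge1$ and $\alpha\in(0,N)$.
\begin{itemize}
\item[(a)] \textup{(\cite{Lieb83})} For every $u\in L^2(\R)$, $\cD(u)\le M^{1-p}\big(\int_{\R}|u|^2\big)^p$.
\item[(b)] \textup{(\cite[Theorem 1]{MMVS})} For every $u\in H^1(\R)$,
\[
\int_{\R}|u|^\nu\le C\Big(\int_{\R}|\nabla u|^2\Big)^{\frac{\alpha}{2+\alpha}}\cD(u)^{\frac{2}{2+\alpha}}.
\]
\item[(c)] \textup{(\cite{CLO,YYLi})} If $\phi\in L^{\frac{2N}{N-\alpha}}_{\loc}(\R)$ is positive and $\phi=I_\alpha*\phi^{\frac{N+\alpha}{N-\alpha}}$, then $\phi^{\frac{1}{2-p}}$ is a bubble.
\end{itemize}
\end{proposition}

It is essential for us that (c) requires only local integrability.

Integrals of $U$ are conveniently computed with the variable $\xi=\frac{1-|x|^2}{1+|x|^2}$. We have
\[
U^{\frac2N}=\frac\kappa2(1+\xi),\qquad |\nabla U|^2=\frac{N^2}{4}(1-\xi^2)U^2.
\]
The stereographic projection turns $U^2\dif x/M$ into the uniform probability measure on $\mathbb S^N$, and $\xi$ into a coordinate function. The odd moments of $\xi$ therefore vanish, and its second and fourth moments are $\frac1{N+1}$ and $\frac{3}{(N+1)(N+3)}$. Hence
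\begin{equation}\label{eqIntegrals}
\begin{gathered}
\int_{\R}|\nabla U|^2=\frac{N^3M}{4(N+1)},\qquad
\int_{\R}U^q=\frac{(N+2)\kappa^2M}{4(N+1)},\\
\int_{\R}U^{2+\frac8N}=\frac{(N+4)(N+6)\kappa^4M}{16(N+1)(N+3)}.
\end{gathered}
\end{equation}
By scaling, it follows that
\begin{equation}\label{eqBubble}
\int_{\R}|\nabla w|^2=2\Lambda_*\int_{\R}w^q\qquad\text{for every bubble }w.
\end{equation}

In the rest of this section, $f$ satisfies $(f_1)$ and $(f_2')$. It is then standard that $\cJ$ is of class $C^1$ and that
\begin{equation}\label{eqSmall}
\int_{\R}|F(u)|+|f(u)u|=o(\|u\|^2)\qquad\text{as }\|u\|\to0.
\end{equation}
Moreover, for every $K>0$,
\begin{equation}\label{eqTail}
\lim_{T\to\infty}\sup\Big\{\int_{\{|u|>T\}}|F(u)|+|f(u)u|\;:\;u\in H^1(\R),\ \|(|u|-1)_+\|\le K\Big\}=0.
\end{equation}
Indeed, $|u|\le2v$ on $\{|u|>2\}$, where $v=(|u|-1)_+$. One applies to $v$ the Sobolev inequality if $N\ne2$. If $N=2$, one uses the Trudinger--Moser inequality $\int_{\mathbb R^2}(e^{v^2/K^2}-1)\le C$, see \cite{Cao}.

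We define the Poho\v zaev functional by
\[
\cP(u)=\frac{N-2}{2}\int_{\R}|\nabla u|^2+\frac N2\int_{\R}|u|^2-\frac N2\cD(u)-N\int_{\R}F(u),
\]
and we note that
\begin{equation}\label{eqJP}
\cJ(u)-\frac1N\cP(u)=\frac1N\int_{\R}|\nabla u|^2+\frac{\alpha}{2(N+\alpha)}\cD(u).
\end{equation}

\begin{lemma}\label{lemPohozaev}
Every solution $u$ of \eqref{eqC} satisfies $\cP(u)=0$ and
\begin{equation}\label{eqVirial}
\int_{\R}|\nabla u|^2=\frac N2\int_{\R}\big(f(u)u-2F(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
We first check that $f(u)\in L^2(\R)$. If $N=1$, then $u$ is bounded, and if $N=2$ we use the Trudinger--Moser inequality. If $N\ge3$, we use the iteration of Brezis and Kato \cite{BrezisKato}. Assume that $u\in L^r(\R)$ for some $r\ge2$, and let $\frac1m=\frac{2-p}{r}+\frac\alpha N$. Since
\[
\frac1{pm}=\frac{2-p}{p}\cdot\frac1r+\frac{2p-2}{p}\cdot\frac12
\]
lies between $\frac1r$ and $\frac12$, we have $|u|^p\in L^m(\R)$. Thus $I_\alpha*|u|^p\in L^{\frac r{2-p}}(\R)$ and $\cN(u)\in L^r(\R)$. We can also write $|f(u)|\le(C+V)|u|$, with $\|V\|_{L^{N/2}}$ as small as we wish. Testing the equation against $u\min\{|u|,k\}^{r-2}$, absorbing the term containing $V$ by the Sobolev inequality and letting $k\to\infty$, we get $u\in L^{\frac{rN}{N-2}}(\R)$. So $u\in L^r(\R)$ for all $r\in[2,\infty)$, and $f(u)\in L^2(\R)$.

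As $\cN(u)\in L^2(\R)$, it follows that $u\in H^2(\R)$. We may then test the equation against $\zeta(x/R)\,x\cdot\nabla u(x)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near the origin, and let $R\to\infty$. The linear and nonlocal terms are computed in \cite[Proposition 3.1]{MVSJFA}. The local term equals $-\int_{\R}F(u)\operatorname{div}(\zeta(x/R)x)$ and tends to $-N\int_{\R}F(u)$. This gives $\cP(u)=0$. Finally, \eqref{eqVirial} is the identity $\frac N2\langle\cJ'(u),u\rangle-\cP(u)=0$.
\end{proof}

By \eqref{eqSmall} and Proposition~\ref{propKnown}~(a), $\cJ(u)=(\frac12+o(1))\|u\|^2$ as $\|u\|\to0$. On the other hand,
\begin{equation}\label{eqDilation}
\cJ\big(u(\cdot/\tau)\big)=\frac{\tau^{N-2}}{2}\int_{\R}|\nabla u|^2+\tau^N\int_{\R}\Big(\frac{|u|^2}{2}-F(u)\Big)-\frac{\tau^{N+\alpha}}{2p}\cD(u)
\end{equation}
tends to $-\infty$ as $\tau\to\infty$ if $u\neq0$. The mountain pass level
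\[
c_0=\inf\Big\{\max_{[0,1]}\cJ\circ\gamma\;:\;\gamma\in C([0,1],H^1(\R)),\ \gamma(0)=0,\ \cJ(\gamma(1))<0\Big\}
\]
is therefore positive and finite. We estimate it along a segment followed by a curve of dilations, in the spirit of \cite{JT}. The amplitude is constant along the dilations, and this is why $(f_4')$ suffices.

\begin{lemma}\label{lemLevel}
If $(f_4')$ holds, then $c_0<c_*$.
\end{lemma}

\begin{proof}
By $(f_4')$ and \eqref{eqBubble}, there are $\theta>1$ and numbers $a\ne0$ arbitrarily close to $0$ such that
\[
\int_{\R}F(aU)\ge\frac{\theta^2|a|^q}{2}\int_{\R}|\nabla U|^2.
\]
For such an $a$, let $\eps=|a|^{2/N}$ and $u_\tau(x)=aU(\eps x/\tau)$. The function $\chi(\tau)=M\big(\frac{\tau^N}{2}-\frac{\tau^{N+\alpha}}{2p}\big)$ increases on $[0,1]$, decreases on $[1,+\infty)$, and $\chi(1)=c_*$. Since $|a|^q=\eps^{N+2}$, we have for every $\tau\ge1/\theta$
\[
\cJ(u_\tau)\le\chi(\tau)+\frac{\eps^2\tau^{N-2}}{2}(1-\theta^2\tau^2)\int_{\R}|\nabla U|^2<c_*.
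\]
By $(f_1)$, we have uniformly in $t\in[0,1]$, as $a\to0$,
\[
\cJ(tu_{1/\theta})=\chi(t^{2/N}/\theta)+o(1)\le\chi(1/\theta)+o(1).
\]
If $|a|$ is small, then $\cJ<c_*$ on the path that goes linearly from $0$ to $u_{1/\theta}$ and then follows $u_\tau$ until $\cJ$ becomes negative.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{secMain}

We start with a compactness property in which the Poho\v zaev functional replaces $(f_3)$.

\begin{lemma}\label{lemCompact}
Assume $(f_1)$ and $(f_2')$. Let $(u_n)_{n\in\mathbb N}$ be a sequence in $H^1(\R)$ such that
\[
\cJ(u_n)\to c<c_*,\qquad\cJ'(u_n)\to0,\qquad\cP(u_n)\to0,\qquad\liminf_{n\to\infty}\|u_n\|>0.
\]
Then \eqref{eqC} has a nontrivial solution $u$ with $\cJ(u)\le c$.
\end{lemma}

\begin{proof}
By \eqref{eqJP}, $\int_{\R}|\nabla u_n|^2$ and $\cD(u_n)$ are bounded. By Proposition~\ref{propKnown}~(b), $u_n$ is bounded in $L^\nu(\R)$, and hence $(|u_n|-1)_+$ is bounded in $H^1(\R)$. On every bounded interval we have $|F(t)|\le\frac14t^2+C|t|^\nu$, so \eqref{eqTail} yields $\int_{\R}F(u_n)\le\frac14\int_{\R}|u_n|^2+C$. Since $\cJ(u_n)$ is bounded, so is $\|u_n\|$.

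Suppose that a subsequence tends to $0$ in $L^q(\R)$. Along it $\int_{\R}f(u_n)u_n\to0$, by $(f_1)$ and \eqref{eqTail}. We can thus assume that $\|u_n\|^2$ and $\cD(u_n)$ have a common limit $d>0$. Proposition~\ref{propKnown}~(a) gives $d\le M^{1-p}d^p$, that is, $d\ge M$. Then $c\ge c_*$ by \eqref{eqJP}, a contradiction.

By the lemma of P.-L. Lions \cite[Lemma 1.21]{Willem}, after translations and extraction, $u_n$ converges weakly in $H^1(\R)$, in $L^2_{\loc}(\R)$ and almost everywhere to some $u\ne0$. By \eqref{eqTail}, $f(u_n)\to f(u)$ in $L^1_{\loc}(\R)$. Moreover $I_\alpha*|u_n|^p\rightharpoonup I_\alpha*|u|^p$ in $L^{\frac{2N}{N-\alpha}}(\R)$ and $|u_n|^{p-2}u_n\to|u|^{p-2}u$ in $L^{2N/\alpha}_{\loc}(\R)$. Hence $u$ solves \eqref{eqC}, and $\cP(u)=0$ by Lemma~\ref{lemPohozaev}. Applying weak lower semicontinuity and Fatou's lemma to the right-hand side of \eqref{eqJP}, we obtain $\cJ(u)\le c$.
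\end{proof}

\begin{proposition}\label{propExistence}
If $(f_1)$ and $(f_2')$ hold and $c_0<c_*$, then \eqref{eqC} has a ground state.
\end{proposition}

\begin{proof}
Following \cite{Jeanjean,MVSTAMS}, let $\tilde\cJ(\sigma,v)=\cJ(v(e^{-\sigma}\cdot))$. By \eqref{eqDilation} this functional is of class $C^1$ on $\mathbb R\times H^1(\R)$. Its mountain pass level, for paths from $(0,0)$ to $\{\tilde\cJ<0\}$, is $c_0$. We apply the minimax principle \cite[Theorem 2.8]{Willem} to almost optimal paths of the form $(0,\gamma)$. This gives $(\sigma_n,v_n)$ with $\sigma_n\to0$, $\tilde\cJ(\sigma_n,v_n)\to c_0$ and $\tilde\cJ'(\sigma_n,v_n)\to0$. The functions $u_n=v_n(e^{-\sigma_n}\cdot)$ satisfy
\[
\cJ(u_n)\to c_0>0,\qquad\cJ'(u_n)\to0,\qquad\cP(u_n)=\partial_\sigma\tilde\cJ(\sigma_n,v_n)\to0.
\]
By Lemma~\ref{lemCompact}, there is a nontrivial solution with energy at most $c_0$.

The infimum $m_0$ of $\cJ$ over nontrivial solutions thus satisfies $m_0<c_*$, and $m_0\ge0$ by \eqref{eqJP}. Nontrivial solutions stay away from $0$, because $\langle\cJ'(u),u\rangle=(1+o(1))\|u\|^2$ as $\|u\|\to0$. By Lemma~\ref{lemPohozaev}, we may apply Lemma~\ref{lemCompact} to a minimizing sequence of solutions, and $m_0$ is achieved.
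\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Assertion (i) follows from Lemma~\ref{lemLevel} and Proposition~\ref{propExistence}.

To prove (ii), let $W$ be given by Theorem~\ref{thmLiouville} and let $\eta_0=\frac{N(\nu-2)}{2\nu}$. We claim that there is a continuous nondecreasing function $h:(0,+\infty)\to(0,\eta_0]$ such that
\begin{equation}\label{eqh}
h(t)t^\nu<W(t)\quad\text{for all }t>0,\qquad\lim_{t\to0^+}\frac{h(t)}{t^{q-\nu}}=2\Lambda.
\end{equation}
If $\Lambda<\Lambda_*$, then by \eqref{eqW} we can take $h(t)=\min\{2\Lambda t^{q-\nu},\eta\}$ with $\eta>0$ small. If $\Lambda=\Lambda_*$, let $h_0(t)=\inf_{\tau\ge t}W(\tau)/\tau^\nu$. This function is continuous and nondecreasing. By \eqref{eqW} and since $q>\nu$, it is positive and $h_0(t)/t^{q-\nu}\to2\Lambda_*$ as $t\to0^+$. We can then take $h=\eta_0h_0/(\eta_0+h_0)$.

We now define
\[
F(t)=\frac2N\,t^2\int_0^{|t|}h(\tau)\tau^{\nu-3}\dif\tau,\qquad f=F'.
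\]
The function $f$ is odd and continuous, and for $t\ne0$
\begin{equation}\label{eqfh}
f(t)t=2F(t)+\frac2Nh(|t|)|t|^\nu.
\end{equation}
In particular $f(t)/t$ is increasing on $(0,+\infty)$. Since $h$ is nondecreasing, we have $(\nu-2)F(t)\le\frac2Nh(|t|)|t|^\nu$, and therefore
\[
0<\nu F(t)\le f(t)t\le\frac{2\nu}{N(\nu-2)}h(|t|)|t|^\nu\le|t|^\nu\qquad\text{for }t\ne0.
\]
So $(f_1)$, $(f_2)$ and $(f_3)$ hold with $r=\mu=\nu$. As $q-2=\frac4N$, \eqref{eqh} gives $F(t)/|t|^q\to\Lambda$, with equality near $0$ when $\Lambda<\Lambda_*$. Finally, \eqref{eqh}, \eqref{eqfh} and the last display give \eqref{eqLiouville}. By Theorem~\ref{thmLiouville}, there is no nontrivial solution.
\end{proof}

\section{Maximal function method}\label{secMaximal}

In this section we prove Theorem~\ref{thmLiouville}. We denote by $\cA$ the set of all $u\in H^1(\R)$ that solve \eqref{eqClass} for some $g$ with $|g|\le|u|^{\nu-1}$. This set depends only on $N$ and $\alpha$, and it is invariant under translations and under $u\mapsto-u$.

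Since $\frac12-\frac1N<\frac1q$, we can fix $s\in(1,2)$ with $\frac1s-\frac1N<\frac1q$. On every ball, $W^{1,s}$ is then compactly embedded in $L^q$. We set
\[
\cM h(x)=\sup_{r>0}\Big(\fint_{B_r(x)}|h|^s\Big)^{\frac1s},\qquad
G_tu=\cM\big(|\nabla u|\ind_{\{|u|>t\}}\big)\quad\text{for }t>0.
\]
The function $G_tu$ is nonincreasing in $t$. As $s<2$, the Hardy--Littlewood maximal theorem gives a constant $C_0\ge1$ such that
\begin{equation}\label{eqMax}
\int_{\R}(G_tu)^2\le C_0\int_{\{|u|>t\}}|\nabla u|^2.
\end{equation}

Our first lemma shows that a bound on $G_t$ at a single point gives local compactness.

\begin{lemma}\label{lemLocal}
Let $w_n\in H^1(\R)$ have the origin as a Lebesgue point, with $w_n(0)=1$, and assume that $\limsup_{n\to\infty}G_{1/n}w_n(0)\le K<\infty$. Then a subsequence converges in $L^q_{\loc}(\R)$ to a function $w\in W^{1,s}_{\loc}(\R)\setminus\{0\}$. If $K=0$, then $w=1$.
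\end{lemma}

\begin{proof}
Let $v_n=(|w_n|-\frac1n)_+\operatorname{sgn}w_n$. Then $|v_n-w_n|\le\frac1n$, the origin is a Lebesgue point of $v_n$ with $v_n(0)=1-\frac1n$, and $\cM(|\nabla v_n|)(0)=G_{1/n}w_n(0)$. Summing the Poincar\'e inequalities on the balls $B_{2^{-j}r}$, $j\ge0$, we obtain the classical estimate
\[
\fint_{B_r}|v_n-v_n(0)|\le Cr\,\cM(|\nabla v_n|)(0)\qquad\text{for all }r>0.
\]
Hence $v_n$ is bounded in $W^{1,s}(B_r)$ for every $r$. Along a subsequence, $v_n$ and $w_n$ converge in $L^q_{\loc}(\R)$ to some $w\in W^{1,s}_{\loc}(\R)$, and $\fint_{B_r}|w-1|\le CKr$ for all $r>0$. Thus $w\ne0$, and $w=1$ if $K=0$.
\end{proof}

Next we pass to the limit in the nonlocal term without any global bound. The mass that escapes to infinity leaves a constant behind.

\begin{lemma}\label{lemLimit}
Let $w_n\in L^2(\R)$ converge in $L^2_{\loc}(\R)$ to $w\ne0$. Assume that $\int_{\R}\cN(w_n)\zeta$ is bounded for each $\zeta\in C_c^\infty(\R)$. Then
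\begin{equation}\label{eqFinite}
\int_{\R}\frac{|w(z)|^p}{(1+|z|)^{N-\alpha}}\dif z<\infty,
\end{equation}
and there is a constant $b\ge0$ such that, along a subsequence,
\[
\cN(w_n)\to(I_\alpha*|w|^p+b)|w|^{p-2}w\qquad\text{in }L^2_{\loc}(\R).
\]
\end{lemma}

\begin{proof}
The functions $h_n=|w_n|^{p-2}w_n$ converge to $h=|w|^{p-2}w$ in $L^{2N/\alpha}_{\loc}(\R)$. For $R>0$ let
\[
\phi_{n,R}=I_\alpha*(|w_n|^p\ind_{B_R}),\qquad T_n(R)=\int_{\R\setminus B_R}I_\alpha(z)|w_n(z)|^p\dif z<\infty,
\]
and define $\phi_R$ and $T(R)$ in the same way from $w$. For fixed $R$, $\phi_{n,R}\to\phi_R$ in $L^{\frac{2N}{N-\alpha}}(\R)$. If $|y|\le\rho$ and $|z|\ge R\ge2\rho$, then $|I_\alpha(y-z)-I_\alpha(z)|\le C\frac\rho RI_\alpha(z)$. Thus
\begin{equation}\label{eqFar}
\big|I_\alpha*|w_n|^p-\phi_{n,R}-T_n(R)\big|\le C\frac\rho R\,T_n(R)\qquad\text{in }B_\rho.
\end{equation}
Choose $\rho>0$ and $\zeta\in C_c^\infty(B_\rho)$ with $\int_{\R}h\zeta=2$. By \eqref{eqFar},
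\[
\int_{\R}\cN(w_n)\zeta\ge\int_{\R}\phi_{n,R}h_n\zeta+T_n(R)\Big(\int_{\R}h_n\zeta-C\frac\rho R\int_{\R}|h_n\zeta|\Big).
\]
We fix $R=R_0$ so large that the last bracket is at least $1$ for large $n$. Then $T_n(R_0)$ is bounded, and we can assume that it converges. By Fatou's lemma, $T(R_0)$ is finite and $b=\lim_{n\to\infty}T_n(R_0)-T(R_0)$ is nonnegative. In particular \eqref{eqFinite} holds.

By local convergence, $T_n(R)\to T(R)+b$ for every $R\ge R_0$. Now let $\rho>0$ be arbitrary and $R\ge\max\{R_0,2\rho\}$. From \eqref{eqFar} and the same estimate for $w$ we get
\[
\limsup_{n\to\infty}\big\|I_\alpha*|w_n|^p-I_\alpha*|w|^p-b\big\|_{L^{\frac{2N}{N-\alpha}}(B_\rho)}\le\frac{C_\rho}{R}\big(2T(R_0)+b\big).
\]
We let $R\to\infty$ and conclude by H\"older's inequality.
\end{proof}

The limit equation $w=\cN(w)$ contains no derivative, and in $L^2(\R)$ the sign of a solution can be changed on any measurable set. Sobolev regularity rules out such solutions.

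\begin{lemma}\label{lemClassify}
Let $b\ge0$ and let $w\in W^{1,s}_{\loc}(\R)\setminus\{0\}$ satisfy \eqref{eqFinite} and $w=(I_\alpha*|w|^p+b)|w|^{p-2}w$ almost everywhere. Then $b=0$, and $w$ or $-w$ is a bubble.
\end{lemma}

\begin{proof}
Let $\phi=I_\alpha*|w|^p+b$. At almost every point, $w=0$ or $|w|^{2-p}=\phi$. Let $B$ be a ball on which $w$ does not vanish identically. Then $\phi\ge\tau^{2-p}$ in $B$ for some $\tau>0$. The function $\max\{-\tau,\min\{w,\tau\}\}\in W^{1,s}(B)$ takes only the values $0$ and $\pm\tau$. Its gradient therefore vanishes almost everywhere, and it is a nonzero constant. Since $B$ can be taken arbitrarily large, $w$ has a constant sign and $|w|^{2-p}=\phi\ge b$ almost everywhere in $\R$. By \eqref{eqFinite}, $b=0$. Thus $\phi=I_\alpha*\phi^{\frac{N+\alpha}{N-\alpha}}$ and $\phi^{\frac{2N}{N-\alpha}}=w^2\in L^1_{\loc}(\R)$, so that Proposition~\ref{propKnown}~(c) applies.
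\end{proof}

We now estimate separately the large and the small values of a function in $\cA$.

\begin{proposition}\label{propLarge}
For every $\delta>0$ there is $L>1$ such that, for all $u\in\cA$,
\[
\int_{\{|u|>\delta\}}|u|^\nu\le L\int_{\{|u|>\delta/L\}}|\nabla u|^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eqMax}, it is enough to find an integer $n\ge2$ such that $|u(x)|^{\nu/2}\le n\,G_{\delta/n}u(x)$ for all $u\in\cA$ and all Lebesgue points $x$ of $u$ with $|u(x)|>\delta$. We can then take $L=C_0n^2$.

If there is no such $n$, the invariances of $\cA$ give functions $u_n\in\cA$ that have the origin as a Lebesgue point and satisfy
\[
a_n:=u_n(0)>\delta,\qquad G_{\delta/n}u_n(0)<\frac{a_n^{\nu/2}}{n}.
\]
Let $\ell_n=a_n^{1-\nu/2}$ and $w_n(y)=u_n(\ell_ny)/a_n$. Then $G_{1/n}w_n(0)=a_n^{-\nu/2}G_{a_n/n}u_n(0)<\frac1n$. By Lemma~\ref{lemLocal}, $w_n\to1$ in $L^q_{\loc}(\R)$ along a subsequence. The definitions of $\ell_n$ and $\nu$ give $\ell_n^2a_n^{\nu-2}=\ell_n^{2+\alpha}a_n^{2p-2}=1$, so \eqref{eqClass} becomes
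\[
\cN(w_n)=-\Delta w_n+\ell_n^2w_n-g_n,\qquad|g_n|\le|w_n|^{\nu-1}.
\]
As $\ell_n\le\delta^{1-\nu/2}$, the right-hand side is bounded against each test function. Lemma~\ref{lemLimit} then shows that $w=1$ satisfies \eqref{eqFinite}, which is false.
\end{proof}

\begin{proposition}\label{propSmall}
For every $\eps\in(0,1)$ there is $L>1$ such that, for all $u\in\cA$ and $0<t'<t\le1/L$,
\begin{equation}\label{eqSmallValues}
2\Lambda_*(1-\eps)\int_{\{t'<|u|\le t\}}|u|^q\le\int_{\{t'/L<|u|\le Lt\}}|\nabla u|^2+\eps\int_{\{|u|>t'/L\}}|\nabla u|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $K=(2\Lambda_*C_0/\eps)^{1/2}$. We claim that there is an integer $n\ge2$ with the following property. If $u\in\cA$ and $x$ is a Lebesgue point of $u$ such that
\begin{equation}\label{eqGood}
0<a:=|u(x)|\le\frac1n\qquad\text{and}\qquad G_{a/n}u(x)\le Ka^{q/2},
\end{equation}
then there is $r>0$ for which
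\begin{equation}\label{eqBall}
2\Lambda_*(1-\eps)\int_{B_{3r}(x)}|u|^q\le\int_{B_r(x)\cap\{a/n<|u|<na\}}|\nabla u|^2.
\end{equation}

Suppose not. Then for every $n$ there is $u_n\in\cA$ that satisfies \eqref{eqGood} at $x=0$, with $a_n=u_n(0)>0$, and violates \eqref{eqBall} for all $r>0$. This time we set $w_n(y)=u_n(a_n^{-2/N}y)/a_n$. Then $G_{1/n}w_n(0)\le K$. Both sides of \eqref{eqBall} scale by the same factor $a_n^{4/N}$, so
\begin{equation}\label{eqViolate}
\int_{B_R\cap\{1/n<|w_n|<n\}}|\nabla w_n|^2<2\Lambda_*(1-\eps)\int_{B_{3R}}|w_n|^q\qquad\text{for all }R>0.
\end{equation}
By Lemma~\ref{lemLocal}, a subsequence converges in $L^q_{\loc}(\R)$ to some $w\in W^{1,s}_{\loc}(\R)\setminus\{0\}$. The equation \eqref{eqClass} now reads
\[
\cN(w_n)=w_n-a_n^{4/N}\Delta w_n-g_n,\qquad|g_n|\le a_n^{\nu-2}|w_n|^{\nu-1}.
\]
Since $a_n\to0$, we have $\cN(w_n)\to w$ in the sense of distributions. By Lemmas~\ref{lemLimit} and~\ref{lemClassify}, $|w|$ is a bubble.

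The functions $\max\{\frac1n,\min\{|w_n|,n\}\}$ converge to $|w|$ in $L^2(B_R)$, and their Dirichlet integrals on $B_R$ are the left-hand side of \eqref{eqViolate}. By lower semicontinuity,
\[
\int_{B_R}|\nabla w|^2\le2\Lambda_*(1-\eps)\int_{B_{3R}}|w|^q\qquad\text{for all }R>0.
\]
As $R\to\infty$ this contradicts \eqref{eqBubble}, and the claim is proved.

We take $L=n$. Given $u\in\cA$ and $0<t'<t\le1/L$, we split the set of Lebesgue points at which $t'<|u|\le t$ into the part $E_1$ where $G_{t'/L}u>K|u|^{q/2}$ and the remaining part $E_2$. By \eqref{eqMax} and the choice of $K$,
\begin{equation}\label{eqE1}
2\Lambda_*\int_{E_1}|u|^q\le\eps\int_{\{|u|>t'/L\}}|\nabla u|^2.
\end{equation}
Every $x\in E_2$ satisfies \eqref{eqGood}, and so is the centre of a ball for which \eqref{eqBall} holds. Let $E\subset E_2$ be compact. By the finite Vitali covering lemma, there are finitely many such balls that are pairwise disjoint and whose triples cover $E$. Summing \eqref{eqBall} over them, we get
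\[
2\Lambda_*(1-\eps)\int_E|u|^q\le\int_{\{t'/L<|u|\le Lt\}}|\nabla u|^2.
\]
We take the supremum over $E$ and add \eqref{eqE1} to obtain \eqref{eqSmallValues}.
\end{proof}

It remains to combine these estimates, with $\eps$ tending to $0$ as $|u|$ does. The ranges on the right-hand side of \eqref{eqSmallValues} overlap, so we cut at levels near which $u$ has little Dirichlet energy.

\begin{proof}[Proof of Theorem~\ref{thmLiouville}]
For $k\ge1$ let $\eps_k=2^{-k-5}$, and let $L_k$ be given by Proposition~\ref{propSmall} for $\eps=\eps_k$. That proposition remains true when $L$ is increased, so we can assume that $L_k$ is nondecreasing. We fix a decreasing sequence $b_k\to0$ with
\[
0<b_k\le1/L_k\qquad\text{and}\qquad b_{k+1}\le b_kL_k^{-2/\eps_k},
\]
and we set $X_k=(b_{k+1},b_k]$. These choices depend only on $N$ and $\alpha$.

Let $u\in\cA$, and write $\omega(S)=\int_{\{|u|\in S\}}|\nabla u|^2$ for intervals $S\subset(0,+\infty)$. The interval $X_k$ contains $1/\eps_k$ disjoint intervals of the form $(t/L_k,L_kt]$. One of them, say $Z_k=(t_k/L_k,L_kt_k]$, satisfies
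\[
\omega(Z_k)\le\eps_k\,\omega(X_k).
\]
Let $S_0=(t_1,+\infty)$ and $S_k=(t_{k+1},t_k]$ for $k\ge1$. With $\omega_k=\omega(S_k)$ we have $\sum_{k\ge0}\omega_k=\int_{\R}|\nabla u|^2$. For $k\ge1$,
\[
(t_{k+1}/L_k,L_kt_k]\subset Z_{k+1}\cup S_k\cup Z_k,
\]
and the intervals $X_k$, $X_{k+1}$ and $(t_{k+1}/L_k,+\infty)$ all lie in $(t_{k+2},+\infty)=S_0\cup\dots\cup S_{k+1}$. Hence \eqref{eqSmallValues} gives
\[
2\Lambda_*(1-\eps_k)\int_{\{|u|\in S_k\}}|u|^q\le\omega_k+3\eps_k\sum_{j=0}^{k+1}\omega_j.
\]
We multiply by $1-2^{-k}$ and sum over $k\ge1$. Since $3\sum_{k\ge j-1}2^{-k-5}\le2^{-j-1}$, we obtain, with $\theta_k=(1-2^{-k})(1-\eps_k)$,
\begin{equation}\label{eqSum}
2\Lambda_*\sum_{k\ge1}\theta_k\int_{\{|u|\in S_k\}}|u|^q\le\sum_{j\ge0}(1-2^{-j-1})\,\omega_j.
\end{equation}

The energy that is not used in \eqref{eqSum} controls the large values. Let $L$ be given by Proposition~\ref{propLarge} for $\delta=b_2$, and fix $m\ge1$ with $b_m\le b_2/L$. Then $(b_2/L,+\infty)\subset S_0\cup\dots\cup S_{m-1}$, so that
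\begin{equation}\label{eqRest}
\frac{2^{-m}}{L}\int_{\{|u|>b_2\}}|u|^\nu\le\sum_{j\ge0}2^{-j-1}\omega_j.
\end{equation}

We define $W_0(0)=0$ and
\[
W_0(t)=\begin{cases}
2\Lambda_*\theta_kt^q&\text{if }t\in X_{k+1},\ k\ge1,\\
2^{-m}L^{-1}t^\nu&\text{if }t>b_2.
\end{cases}
\]
This function does not depend on $u$. Since $X_{k+1}\subset S_k\cup S_{k+1}$ and $\theta_k$ is increasing, the sum of \eqref{eqSum} and \eqref{eqRest} gives \eqref{eqUniversal} for $W_0$. As $0<\theta_1\le\theta_k\to1$, the function $W_0$ satisfies \eqref{eqW}. Its only discontinuities are jumps at the isolated points $b_k$. Lowering it near each jump, we get a continuous function $W\le W_0$ that still satisfies \eqref{eqW}.

Finally, assume \eqref{eqLiouville}. Then $(f_1)$ and $(f_2')$ hold, and every solution $u$ of \eqref{eqC} belongs to $\cA$. If $u\ne0$, then by \eqref{eqVirial} and \eqref{eqUniversal}
\[
\int_{\R}|\nabla u|^2=\frac N2\int_{\R}\big(f(u)u-2F(u)\big)<\int_{\R}W(|u|)\le\int_{\R}|\nabla u|^2,
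\]
which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thmBorder}}\label{secBorder}

In the borderline case the bubble has to be corrected before it is used as a test function. We consider
\[
\Phi(w)=\frac12\int_{\R}|w|^2-\frac1{2p}\cD(w),\qquad
\Psi(w)=\frac12\int_{\R}|\nabla w|^2-\Lambda_*\int_{\R}|w|^q.
\]
We have $\Phi(U)=c_*$, $\Phi'(U)=0$ and $\Psi(U)=0$. With $\xi$ as in Section~\ref{secPrelim}, the function $Y=\xi^2-\frac1{N+1}$ corresponds to a spherical harmonic of degree $2$, and
\[
\int_{\R}U^2Y=0,\qquad\int_{\R}U^2Y^2=\sigma M,\qquad\text{where }\sigma=\frac{2N}{(N+1)^2(N+3)}.
\]
By the Funk--Hecke formula (see \cite{Beckner}), if $Y_k$ corresponds to a spherical harmonic of degree $k$, then
\[
I_\alpha*(U^pY_k)=\mu_kU^{2-p}Y_k,\qquad\mu_k=\prod_{j=0}^{k-1}\frac{N-\alpha+2j}{N+\alpha+2j}.
\]
The second variation of $\Phi$ at $U$ in the direction $UY_k$ is thus $(2-p-p\mu_k)\int_{\R}U^2Y_k^2$, and different degrees do not interact. For $\tau,\beta\in\mathbb R$ and $v=(\tau+\beta Y)U$, this gives
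\begin{equation}\label{eqSecond}
\frac{\mathrm d^2}{\mathrm dt^2}\Phi(U+tv)\Big|_{t=0}=M\Big(-\frac{2\alpha}{N}\tau^2+\lambda\sigma\beta^2\Big),\qquad
\lambda=\frac{2\alpha(N-\alpha)}{N(N+\alpha+2)}.
\end{equation}
With $z=\frac1{1+|x|^2}=\frac{1+\xi}{2}$, we compute $-\Delta U=(N(N+2)z^2-2Nz)U$ and $q\Lambda_*U^{q-1}=N^2z^2U$. Hence $\Psi'(U)=-\frac N2(1-\xi^2)U$, and
\begin{equation}\label{eqFirst}
\langle\Psi'(U),v\rangle=M\Big(-\frac{N^2}{2(N+1)}\tau+\frac N2\sigma\beta\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmBorder}]
There is $\Lambda'>\Lambda_{**}$ such that $F(t)\ge\Lambda_*t^q+\Lambda't^{2+8/N}$ for small $t\ge0$. For small $|\eps|$ and $t\ge0$ we set
\[
w_\eps=\Big(1-\frac{N\eps}{2\lambda}Y\Big)U>0,\qquad
\Theta(t,\eps)=\Phi(tw_\eps)+\eps\Psi(tw_\eps)-\eps^2\Lambda'\int_{\R}(tw_\eps)^{2+\frac8N}.
\]
Since $Y$ is bounded and $YU\in H^1(\R)$, the function $\Theta$ is continuous, and it is smooth near $(1,0)$. Moreover $\Theta(t,0)=M\big(\frac{t^2}{2}-\frac{t^{2p}}{2p}\big)<c_*$ for $t\ne1$. We fix $T>1$ with $\Theta(T,0)<0$. For small $\eps>0$, the function $u_\eps(x)=\eps^{N/4}w_\eps(\sqrt\eps\,x)$ is uniformly small, and a change of variables gives
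\begin{equation}\label{eqPath}
\cJ(tu_\eps)\le\Theta(t,\eps)\qquad\text{for all }t\in[0,T].
\end{equation}

By \eqref{eqSecond} and \eqref{eqFirst} with $\beta=-\frac{N\eps}{2\lambda}$, we have $\Theta(1+\tau,\eps)=c_*+Q(\tau,\eps)+o(\tau^2+\eps^2)$, where
\[
Q(\tau,\eps)=-M\Big(\frac\alpha N\tau^2+\frac{N^2}{2(N+1)}\tau\eps+\frac{N^2\sigma}{8\lambda}\eps^2\Big)-\eps^2\Lambda'\int_{\R}U^{2+\frac8N}.
\]
The maximum of the first term with respect to $\tau$ is $M\eps^2$ times
\[
\frac{N^5}{16\alpha(N+1)^2}-\frac{N^2\sigma}{8\lambda}
=\frac{N^4\big((N+2)(N-\alpha)-4\big)}{16\alpha(N-\alpha)(N+1)(N+3)}.
\]
In view of \eqref{eqIntegrals},
\[
\max_{\tau\in\mathbb R}Q(\tau,\eps)=(\Lambda_{**}-\Lambda')\,\eps^2\int_{\R}U^{2+\frac8N}.
\]
So $Q$ is negative definite, and $\Theta<c_*$ in a punctured neighbourhood of $(1,0)$. By continuity, for small $\eps>0$ we have $\max_{t\in[0,T]}\Theta(t,\eps)<c_*$ and $\Theta(T,\eps)<0$. It follows from \eqref{eqPath} that $c_0<c_*$, and Proposition~\ref{propExistence} gives a ground state.

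If $\alpha>N-\frac4{N+2}$, then $\Lambda_{**}<0$, and the above applies to $F(t)=\Lambda_*|t|^q$. We fix $\eps$ as above. The strict inequalities $\max_{t\in[0,T]}\cJ(tu_\eps)<c_*$ and $\cJ(Tu_\eps)<0$ persist for $F(t)=\Lambda|t|^q$ when $\Lambda$ is close to $\Lambda_*$, and by monotonicity for all larger $\Lambda$. Proposition~\ref{propExistence} applies again.
\end{proof}

\begin{remark}
The limit $2\Lambda_*$ in \eqref{eqW} cannot be increased. Otherwise the construction in Section~\ref{secMain} would work for some $\Lambda>\Lambda_*$ and would contradict Theorem~\ref{thmMain}~(i). We have not proved that the second order constant $\Lambda_{**}$ is optimal. Nor do we know whether the exact power $F(t)=\Lambda|t|^q$ admits nontrivial solutions for some $\Lambda\le\Lambda_*$ when $\alpha\le N-\frac{4}{N+2}$.
\end{remark}

\end{document}
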